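\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\mA}{\mathcal A}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{On the Identifiability of Diagnostic Classification Models\\ with One Anchor Item per Attribute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fang, Liu and Ying proved that a diagnostic classification model is identifiable if every attribute has three separate groups of single-attribute items.
We show that, when the $Q$-matrix is specified, one such item per attribute is enough, provided that the columns of the remaining rows of $Q$ are distinct and contain at least two ones each.
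These conditions were known to be sharp for the DINA model.
We prove that they are necessary and sufficient for local identifiability throughout a saturated family with multi-category attributes and responses.
They also give global identifiability for every item parameter in the family and almost every attribute distribution.
The exceptional set can be nonempty, but it is empty under a further condition on $Q$, which is automatic if no item requires more than two attributes.
With $K$ attributes, about $K+\log_2K$ items suffice for the first two conclusions and about $K+\sqrt{2K}$ for the last, compared with $2K+1$ under the best earlier conditions for general models.
We also sharpen the theorem of Fang, Liu and Ying to an exact criterion when $Q$ is not specified.
\end{abstract}

\section{Introduction}

Diagnostic classification models (DCMs) explain the responses to $J$ items by $K$ discrete latent attributes, and a binary $Q$-matrix records which attributes each item requires.
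The simplest members of the family, the DINA model \cite{JS} and the DINO model \cite{TH}, give each item two response probabilities.
Saturated models, such as the log-linear model \cite{HTW} and the G-DINA model \cite{dlT}, allow a separate probability for each configuration of the required attributes.
This paper asks which $Q$-matrices make a saturated model identifiable.

Fang, Liu and Ying \cite{FLY} gave an answer that does not depend on the parameterization.
Their Theorem 4 asks that every attribute have three disjoint groups of items, each measuring that attribute alone and each of full rank.
In the binary case this means three identity submatrices in $Q$, and hence $3K$ items.
The proof uses Kruskal's theorem \cite{Kr}.
As they stress, generic results for latent class models \cite{AMR,BCO} do not settle the question, because the item parameters of a DCM lie in a null set.

Other work has weakened the requirement.
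Xu \cite{Xu} used two identity submatrices and further items.
Culpepper \cite{Cu} replaced identity submatrices by dyad-complete ones.
Lee and Gu \cite{LG} used two triangular submatrices and a third block covering all attributes, assuming that each item distinguishes all configurations of its attributes.
Gu and Xu \cite{GX20,GX21} obtained generic identifiability from two square submatrices with unit diagonals and such a third block.
For binary attributes and responses these conditions call for at least $2K+1$ items, as does any three-way application of Kruskal's theorem to all $2^K$ classes.
Gu \cite{Gu} reached $2K$ items for tests made only of single-attribute items, by excluding a null set of attribute distributions.

Much more is known for the DINA model.
Building on \cite{XZ}, Gu and Xu \cite{GX19} showed that it is identifiable exactly when $Q$ contains one identity submatrix, every attribute is required by at least three items, and the columns outside the identity are distinct.
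Lin and Xu treat polytomous DINA models in \cite{LX23}, and the recovery of $Q$ in Boolean models without single-attribute items in \cite{LX26}.
These results rely on the Boolean form of the item response functions.

Our main result is that the three conditions of Gu and Xu also govern the saturated model, with any numbers of attribute levels and response categories.
They are necessary and sufficient for local identifiability at all parameters satisfying a mild regularity assumption.
They imply global identifiability for \emph{every} regular item parameter and almost every attribute distribution, so the objection to generic results does not apply to the item parameters.
We show by example that the null set cannot always be removed, and we remove it for a large class of designs.
These results compare parameters having the same $Q$, as in \cite{Xu,GX19,GX20}.
The proofs in \cite{FLY} allow the competing model to be any latent class model, and in that setting we give a separate necessary and sufficient criterion that contains their Theorem 4.

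Section \ref{SecPre} sets up the model.
Section \ref{SecId} states the results, and Section \ref{SecDis} discusses their limits.
The proofs are in the appendix.

\section{Preliminaries}\label{SecPre}

\subsection{Latent class models and diagnostic classification models}

An attribute profile is a vector $\alpha=(\alpha^1,\dots,\alpha^K)$ with $\alpha^k\in\{0,\dots,d_k-1\}$ and $d_k\ge2$.
The set $\mA$ of profiles has $M=\prod_kd_k$ elements, and $\pi=(\pi_\alpha)$ is a distribution on it.
Item $j$ has $c_j\ge 2$ response categories, and its \emph{response vector} $p_j(\alpha)\in\RR^{c_j}$ is the distribution of the response given $\alpha$.
Under local independence, the joint distribution of the responses is the array
\begin{equation}\label{model}
P(\theta)=\sum_{\alpha\in\mA}\pi_\alpha\bigotimes_{j=1}^Jp_j(\alpha),\qquad\theta=(p,\pi).
\end{equation}
Without further restrictions, \eqref{model} is a latent class model with $M$ classes.

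Given a $J\times K$ binary matrix $Q$, let $S_j=\{k:q_{jk}=1\}$.
The saturated DCM is the set $\Theta_Q$ of all $\theta$ for which each $p_j(\alpha)$ depends only on $(\alpha^k:k\in S_j)$.
Zero probabilities are allowed, so $\Theta_Q$ is compact.

\begin{definition}\label{DefReg}
The item parameter $p$ is \emph{regular} if there is a reference profile $\alpha_\circ$ with the following property.
For every $j$ and every $k\in S_j$, the $d_k$ vectors obtained from $p_j(\alpha_\circ)$ by letting attribute $k$ run through its levels are linearly independent.
The parameter $(p,\pi)$ is regular if, in addition, all $\pi_\alpha$ are positive.
\end{definition}

For a single-attribute item this is the rank condition C2 of \cite{FLY}.
As in that paper, several items with the same $S_j$ may be pooled into one item with more categories.

\subsection{Examples of diagnostic classification models}

For binary attributes, regularity says only that changing one required attribute of $\alpha_\circ$ changes the response distribution.

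\begin{example}[Monotone models]
For binary responses it is commonly assumed that a subject who has all attributes in $S_j$ is strictly more likely to succeed on item $j$ than one who does not \cite{GX21}.
Then $p$ is regular with $\alpha_\circ=(1,\dots,1)$.
This covers the DINA, NIDA, reduced NC-RUM, C-RUM, log-linear and G-DINA models under their usual constraints.
The DINO model is regular with $\alpha_\circ=(0,\dots,0)$.
\end{example}

\begin{example}[Maximum model]\label{ExMax}
Suppose that $c_j\ge d_k$ whenever $k\in S_j$.
Take linearly independent positive probability vectors $\omega_{j,0},\dots,\omega_{j,c_j-1}$, and put $p_j(\alpha)=\omega_{j,a}$ with $a=\max_{k\in S_j}\alpha^k$, an empty maximum being $0$.
This extension of the DINO model is regular with $\alpha_\circ=(0,\dots,0)$.
\end{example}

\subsection{Identifiability of model parameters}

A \emph{relabeling} of $\theta$ is obtained by permuting the levels of each attribute.
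It lies in $\Theta_Q$ and gives the same distribution.

\begin{definition}
A parameter $\theta\in\Theta_Q$ is \emph{identifiable} if every $\theta'\in\Theta_Q$ with $P(\theta')=P(\theta)$ is a relabeling of $\theta$.
It is \emph{locally identifiable} if, in some neighborhood of $\theta$, the only such $\theta'$ is $\theta$.
It is \emph{identifiable as a latent class model} if every latent class model with at most $M$ classes and distribution $P(\theta)$ equals $\theta$ up to a permutation of the classes.
\end{definition}

The competing parameter $\theta'$ need not be regular or monotone.
Identifiability in $\Theta_Q$ therefore passes to every parametric submodel.

\section{On the identifiability of diagnostic classification models}\label{SecId}

\subsection{Identifiability of item parameters and the attribute distribution}

In this subsection $Q$ is given, and $c_j\ge d_k$ whenever $k\in S_j$, so that regular parameters exist.
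The conditions of Gu and Xu \cite{GX19} are as follows.
\begin{enumerate}
\item[A1] After reordering the items, $S_k=\{k\}$ for $k=1,\dots,K$.
We call these items \emph{anchors}, and write $N=\{K+1,\dots,J\}$ and $C_k=\{j\in N:k\in S_j\}$.
\item[A2] Each set $C_k$ has at least two elements.
\item[A3] The sets $C_1,\dots,C_K$ are distinct.
\end{enumerate}

\begin{theorem}\label{ThmMain}
Every regular parameter in $\Theta_Q$ is locally identifiable if and only if $Q$ satisfies A1--A3.
More precisely, the following statements hold.
\begin{enumerate}
\item[(i)] If one of A1--A3 fails, then some regular parameter lies on a nonconstant curve of regular parameters with the same distribution.
\item[(ii)] Under A1--A3, the derivative of $\theta\mapsto P(\theta)$ is injective at every regular parameter.
\item[(iii)] Under A1--A3, for every regular $p$ there is a polynomial $h_p$, not identically zero on the probability simplex, such that $(p,\pi)$ is identifiable for every positive $\pi$ with $h_p(\pi)\ne0$.
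\end{enumerate}
\end{theorem}

For the DINA model, A1--A3 give identifiability with no exceptions \cite{GX19}.
The saturated model behaves differently.

\begin{example}[The exceptional set can be nonempty]\label{ExHam}
Take four binary attributes, four binary anchors, and three more binary items with rows $(1,1,1,0)$, $(1,1,0,1)$ and $(1,0,1,1)$.
Then A1--A3 hold.
The sixteen words $\xi(\alpha)=Q\alpha\bmod2$ form the Hamming code $\mathcal H$, which contains its eight-element dual $\mathcal H^\perp$.
For a binary linear code $\mathcal D$, put $E_{\mathcal D}(a_0,a_1)=\sum_{x\in\mathcal D}\bigotimes_ja_{x_j}$.
Expanding the products gives the MacWilliams identity \cite{MS},
$E_{\mathcal D}(a_0+a_1,a_0-a_1)=|\mathcal D|\,E_{\mathcal D^\perp}(a_0,a_1)$.
Hence
\[
(E_{\mathcal H}+E_{\mathcal H^\perp})(a_0+a_1,a_0-a_1)=(8E_{\mathcal H}+16E_{\mathcal H^\perp})(a_0,a_1).
\]
Let $a_0=(3,3)^\top$ and $a_1=(1,2)^\top$.
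After normalization, each side is \eqref{model} at a regular parameter in $\Theta_Q$.
According as $\xi_j(\alpha)$ is $0$ or $1$, the second category of item $j$ has probability $5/9$ or $1/3$ on the left, and $1/2$ or $2/3$ on the right.
Neither parameter is a relabeling of the other.
The symmetry used here is the Hadamard symmetry of Steane's quantum code \cite{St}.
\end{example}

One further condition on $Q$ rules out all exceptions.
\begin{enumerate}
\item[B] For every nonempty set $W$ of attributes there is an item $j\in N$ with $S_j\cap W\ne\emptyset$ such that, for every nonempty $S\subseteq S_j\cap W$, some item $i\in N\setminus\{j\}$ has $|S_i\cap S|=1$.
\end{enumerate}
The requirement on $j$ is that the other non-anchor rows contain, up to reordering, a triangular submatrix with unit diagonal on the columns $S_j\cap W$.
An item that serves for $W$ also serves for every subset of $W$ that it meets.
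Thus B can be checked by starting with all attributes and repeatedly deleting those of an item that serves.

\begin{theorem}\label{ThmStrict}
If $Q$ satisfies A1--A3 and B, then every regular parameter in $\Theta_Q$ is identifiable.
\end{theorem}

For many designs B follows from A1--A3, and the characterization is then complete.

\begin{corollary}\label{CorIff}
Suppose that $K\le3$, or that no item requires more than two attributes.
Then every regular parameter is identifiable if and only if A1--A3 hold.
More generally, A1--A3 imply B in each of the following cases.
\begin{enumerate}
\item[(a)] No item requires more than three attributes, and there is no set of four attributes of which every non-anchor item requires either none or exactly three.
\item[(b)] No two non-anchor items share more than one attribute.
\item[(c)] The matrix $Q$ contains two disjoint identity submatrices.
\end{enumerate}
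\end{corollary}

Example \ref{ExHam} shows that the proviso in (a) cannot be dropped.

\begin{corollary}\label{CorLength}
A $J\times K$ matrix satisfying A1--A3 exists if and only if $2^{J-K}\ge J+1$.
One that also satisfies B exists whenever $J>K$ and $\binom{J-K}{2}\ge K$.
\end{corollary}

For instance, three anchors and the three rows $(1,1,0)$, $(1,0,1)$, $(0,1,1)$ identify every monotone G-DINA model with three attributes and positive class probabilities.
Table \ref{Tab} compares the test lengths.

\begin{table}[ht]\centering
\begin{tabular}{|l|cccc|}
\hline
Number of attributes $K$&3&6&10&20\\
\hline
Three identity submatrices \cite{FLY}&9&18&30&60\\
Two blocks and a further item \cite{Xu,GX20,GX21,LG}&7&13&21&41\\
Theorem \ref{ThmStrict} (all positive $\pi$)&6&10&15&27\\
Theorem \ref{ThmMain} (locally, and globally for almost all $\pi$)&6&10&14&25\\
\hline
\end{tabular}
\caption{Numbers of binary items that suffice for $K$ binary attributes. The last row is the least possible for local identifiability of all regular parameters.}\label{Tab}
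\end{table}

\subsection{Identifiability of partial information structure}

An item $j$ \emph{separates} $\alpha$ and $\alpha'$ if $p_j(\alpha)\ne p_j(\alpha')$.
Following \cite{FLY}, the partial information of item $j$ is the partition of $\mA$ into maximal sets of profiles that it does not separate.
It shows, for example, whether the item is conjunctive, disjunctive or neither.
It can be recovered from the short tests above.

\begin{theorem}\label{ThmPI}
Assume A1--A3, and let $\theta$ be regular and identifiable.
Let $\hat\theta$ minimize the Euclidean distance from $P(\theta')$ to the empirical distribution of $n$ independent response vectors, over $\theta'\in\Theta_Q$.
Then, after a relabeling, $\hat\theta-\theta=O_p(n^{-1/2})$.
Consequently, with probability tending to one, item $j$ separates $\alpha$ and $\alpha'$ exactly when $\|\hat p_j(\alpha)-\hat p_j(\alpha')\|>n^{-1/4}$.
\end{theorem}

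If $Q$ is not specified, the partial information must be identified against all latent class models.
The next theorem does this with two blocks of items.

\begin{theorem}\label{ThmLCM}
Let all $\pi_\alpha$ be positive.
Suppose that there are $2K$ distinct items $a_1,b_1,\dots,a_K,b_K$ satisfying the following conditions.
\begin{enumerate}
\item[C1] The response vectors of $a_k$ and $b_k$ depend only on $\alpha^1,\dots,\alpha^k$.
\item[C2] For each of these two items and each value of $(\alpha^1,\dots,\alpha^{k-1})$, the $d_k$ response vectors are linearly independent.
\end{enumerate}
If every two profiles are separated by at least three items, then $\theta$ is identifiable as a latent class model.
The converse holds when all response probabilities are positive.
\end{theorem}

After each group of items is pooled, the hypotheses of Theorem 4 of \cite{FLY} imply those of Theorem \ref{ThmLCM}.
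With two identity submatrices, the criterion asks the remaining items to separate only the profiles that differ in a single attribute.
Kruskal's theorem, applied to the two blocks and the rest, asks them to separate all pairs.

The proof of the converse does not use C1 or C2.
In Example \ref{ExMax}, the profile $(1,\dots,1)$ and the profile obtained by setting its $k$th entry to $0$ are separated only by items with $S_j=\{k\}$.
So no condition on $Q$ weaker than three identity submatrices can make all regular parameters identifiable as latent class models.
This is why Theorems \ref{ThmMain} and \ref{ThmStrict} must restrict the competing model.

\section{Discussion}\label{SecDis}

Passing from the DINA model to the saturated model costs no additional items, except on a null set of attribute distributions, and under B it costs none at all.
The anchors reduce the comparison of two models to one change of basis per attribute.
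The other items only have to determine these $K$ small matrices, and need not distinguish all $M$ classes.

Several ingredients come from earlier work.
Conditions A1--A3 are those of \cite{GX19}, and for binary attributes and responses their necessity is essentially contained in \cite{XZ,GX19}.
Centering a response so that chosen classes drop out is the device of \cite{XZ,Xu}.
Exceptional sets that involve only $\pi$ appear in \cite{GX21,Gu}.
The proofs of Theorems \ref{ThmStrict} and \ref{ThmLCM} adapt the eigenvalue method of latent structure analysis \cite{An}.
The recursion in Theorem \ref{ThmLCM} follows Lovitz and Petrov \cite{LP}, whose splitting theorem can also be used to prove its sufficiency part.
The thresholding in Theorem \ref{ThmPI} follows \cite{FLY}.

The necessity in Theorem \ref{ThmMain} refers to the whole regular family.
Narrower families can be identifiable without an anchor for every attribute, as in \cite{LG} and Theorem \ref{ThmLCM}.
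We leave two questions open.
The parameters in Example \ref{ExHam} are not monotone, and we do not know whether A1--A3 suffice for all positive $\pi$ in monotone models when B fails.
We also do not know whether Theorem \ref{ThmMain}(iii) holds when only the anchor rows of $Q$ are specified, although the proof of part (ii) covers that case.

\appendix
\section{Technical proofs}

When $p$ is regular, we number the levels so that the reference profile is $0$.
We write $ae_k$ for the profile with level $a$ in attribute $k$ and level $0$ elsewhere, and $\delta_x$ for the coordinate vector at an index $x$.
Under A1, let $U_k$ be the matrix with columns $p_k(ae_k)$, $0\le a<d_k$.
It has full column rank by regularity.

For $I\subseteq N$ put $v_I(\alpha)=\bigotimes_{j\in I}p_j(\alpha)$, and abbreviate $v=v_N$ and $v_{-j}=v_{N\setminus\{j\}}$.
Let $\mathcal T_I(\alpha)$ be the span of the arrays obtained from $v_I(\alpha)$ by replacing one factor with an arbitrary vector.

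\begin{lemma}\label{LemStar}
Let $p$ be regular, and suppose that the sets $C_k\cap I$, $k\in W$, are nonempty and distinct.
\begin{enumerate}
\item[(i)] The arrays $v_I(0)$ and $v_I(ae_k)$, for $k\in W$ and $a\ne0$, are linearly independent.
\item[(ii)] If each of these sets has at least two elements, then no nontrivial linear combination of the $v_I(ae_k)$, for $k\in W$ and $a\ne0$, lies in $\mathcal T_I(0)$.
\end{enumerate}
When $W=\{k\}$, any profile $be_k$ may take the place of $0$, with $a\ne b$ in place of $a\ne0$.
\end{lemma}

\begin{proof}
Suppose that a nontrivial combination $\sum_{k,a}t_{k,a}v_I(ae_k)$ is a multiple of $v_I(0)$ or, in case (ii), lies in $\mathcal T_I(0)$.
Among the attributes with a nonzero coefficient, choose $k$ with $C_k\cap I$ maximal under inclusion.
Apply $x\mapsto x-(\one^\top x)p_j(0)$ to each factor $j\in C_k\cap I$, and $x\mapsto\one^\top x$ to the other factors.

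This map annihilates every product that has the factor $p_j(0)$ at some $j\in C_k\cap I$.
It therefore annihilates $v_I(0)$, and in case (ii) all of $\mathcal T_I(0)$.
By maximality and distinctness, it also annihilates the terms of the other attributes.
We are left with
\[
\sum_{a\ne0}t_{k,a}\bigotimes_{j\in C_k\cap I}\{p_j(ae_k)-p_j(0)\}=0.
\]
For each $j$ the differences in braces are linearly independent.
Hence all $t_{k,a}$ vanish, a contradiction.
For $W=\{k\}$ the argument uses only the independence of the $d_k$ vectors $p_j(ae_k)$, which is symmetric in the levels.
\end{proof}

For each $j\in N$, fix a vector $\lambda_j$, depending only on $p$, whose inner products with the distinct response vectors of item $j$ are distinct.
Put $x_j(\alpha)=\lambda_j^\top p_j(\alpha)$, and $x'_j(\beta)=\lambda_j^\top p'_j(\beta)$ for a competing parameter $\theta'$.
Let $\alpha_{-j}=(\alpha^k:k\notin S_j)$.

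\begin{lemma}\label{LemG}
Assume A1 and A2.
Let $\theta$ be regular, and let $\theta'\in\Theta_Q$ satisfy $P(\theta')=P(\theta)$.
Then $U_k=U_k'G_k$ for invertible matrices $G_k$ whose columns sum to one, and for every $\beta\in\mA$,
\begin{equation}\label{eqG}
\pi'_\beta v'(\beta)=\sum_{\alpha\in\mA}\pi_\alpha\prod_{k=1}^KG_k(\beta^k,\alpha^k)\,v(\alpha).
\end{equation}
Moreover, for every $\beta$, every $j\in N$ and every value $\gamma$ of $\alpha_{-j}$,
\begin{equation}\label{eqSlice}
\sum_{\alpha:\,\alpha_{-j}=\gamma}\pi_\alpha\prod_{k\in S_j}G_k(\beta^k,\alpha^k)\,\{x_j(\alpha)-x'_j(\beta)\}\,v_{-j}(\alpha)=0.
\end{equation}
If each row of $G_k$ has at most one nonzero entry, then $G_k$ is a permutation matrix.
If all $G_k$ are permutation matrices, then $\theta'$ is a relabeling of $\theta$.
\end{lemma}

\begin{proof}
Fix $k$ and $a$, and apply linear functionals to all factors of $P(\theta)$ except anchor $k$.
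On each other anchor use a functional that selects level $0$.
On the items in $N$ use one that selects $v(ae_k)$ among the $d_k$ arrays $v(be_k)$, which exists by Lemma \ref{LemStar}.
The result is $\pi_{ae_k}p_k(ae_k)$.
The same operation on $P(\theta')$ gives a vector in the column space of $U'_k$.
Thus $U_k=U'_kG_k$ for a square matrix $G_k$.
Since $U_k$ has rank $d_k$, so do $U'_k$ and $G_k$.
Summing the columns gives $\one^\top G_k=\one^\top$.

Applying left inverses of all $U'_k$ to $P(\theta')=P(\theta)$ gives \eqref{eqG}.
Next apply the functional $\lambda_j-x'_j(\beta)\one$ to factor $j$ in \eqref{eqG}, written at each profile $\tilde\beta$ that agrees with $\beta$ on $S_j$.
Every left side vanishes, because $\theta'\in\Theta_Q$.
Inverting $\bigotimes_{k\notin S_j}G_k$ gives \eqref{eqSlice}.

An invertible matrix with unit column sums and at most one nonzero entry per row is a permutation matrix.
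If all $G_k$ are of this kind, then $\pi'_{\sigma(\alpha)}v'(\sigma(\alpha))=\pi_\alpha v(\alpha)$ for the corresponding relabeling $\sigma$.
Taking total mass and marginals finishes the proof.
\end{proof}

Call a set of attribute distributions \emph{thin} if it lies in the zero set of a polynomial that is not identically zero on the simplex.
A finite union of thin sets is thin.

\begin{lemma}\label{LemDim}
Let $T\subseteq\RR^m$ be semialgebraic.
Let $A(t)$ be a matrix with $M$ columns and polynomial entries, of rank at least $m+1$ for every $t\in T$.
Then the set of distributions $\pi$ with $A(t)\pi=0$ for some $t\in T$ is thin.
\end{lemma}

\begin{proof}
We use standard properties of semialgebraic dimension \cite{BCR}.
The set $\{(t,y)\in T\times\RR^M:A(t)y=0\}$ has fibers of dimension at most $M-m-1$ over $T$, so its dimension is at most $M-1$.
Its projection to $\RR^M$ is a cone of dimension at most $M-1$.
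This cone meets the simplex in a set of dimension at most $M-2$, and passing to the Zariski closure preserves dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}(i)]
Take the maximum model of Example \ref{ExMax} with uniform $\pi$.
Positivity and regularity survive small perturbations, so it is enough to find a curve along which \eqref{model} is constant.

Suppose that A1 fails, so that for some $k$ no item has $S_j=\{k\}$.
Then no item separates $(1,\dots,1)$ from the profile obtained by setting its $k$th entry to $0$.
Mass can be moved between these two profiles.

Suppose that A1 holds and $|C_k|\le1$.
Let $H=I+\varepsilon(\delta_0-\delta_1)(\delta_0-\delta_1)^\top$, a symmetric $d_k\times d_k$ matrix with unit row sums, and replace $U_k$ by $U_kH$.
If $C_k$ is empty, then $U_k$ enters \eqref{model} only through $U_k\one=U_kH\one$.
If $C_k=\{j\}$, fix the other attributes and let $V$ be the matrix of the $d_k$ response vectors of item $j$.
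Replace each such $V$ by $VH^{-1}$.
This respects $Q$ and preserves $U_kV^\top$, through which the two items enter \eqref{model}.

Suppose that A1 holds and $C_k=C_l$ with $k\ne l$.
Write $u_a$ and $w_b$ for the response vectors of the two anchors.
All other items depend on $(\alpha^k,\alpha^l)$ only through its maximum.
Choose $\sigma,\tau$ near $0$ with $(1-\sigma)(1-\tau)=1$, and put
\[
\tilde u_1=\frac{u_1+\sigma u_0}{1+\sigma},\qquad
\tilde w_1=\frac{w_1+\tau w_0}{1+\tau},\qquad
\tilde\pi_\alpha=\frac{\rho_{\alpha^k}\rho'_{\alpha^l}}{M},
\]
where $\rho=(1-\sigma,1+\sigma,1,\dots,1)$ and $\rho'=(1-\tau,1+\tau,1,\dots,1)$.
Keep all other response vectors.
For every $c\ge0$,
\[
\sum_{a,b\le c}\rho_a\rho'_b\,\tilde u_a\otimes\tilde w_b=\sum_{a,b\le c}u_a\otimes w_b.
\]
For $c=0$ this is the relation between $\sigma$ and $\tau$, and for $c\ge1$ it holds in each factor separately.
Taking differences in $c$ shows that the sum over each level set of $\max(a,b)$ is unchanged.
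Hence so is \eqref{model}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}(ii)]
Use dots for a direction in which the derivative of $P$ vanishes.
The entries of $\dot\pi$ and of each $\dot p_j(\alpha)$ sum to zero.

Let $\mu^\top U_k=0$.
Apply $\mu$ to anchor $k$, and a functional selecting level $0$ to every other anchor.
Only terms containing $\dot U_k$ survive, and they give
$\sum_a(\mu^\top\dot U_k)_a\pi_{ae_k}v(ae_k)=0$.
By Lemma \ref{LemStar}(i), $\mu^\top\dot U_k=0$.
Hence $\dot U_k=U_k\Gamma_k$ for a square matrix $\Gamma_k$ with zero column sums.

Let $\beta[k,a]$ denote $\beta$ with its $k$th entry replaced by $a$.
Applying left inverses of all $U_k$ to $\dot P=0$ gives, for every $\beta$,
\begin{equation}\label{eqLocal}
\dot\pi_\beta v(\beta)+\pi_\beta\dot v(\beta)+\sum_k\sum_a\Gamma_k(\beta^k,a)\,\pi_{\beta[k,a]}\,v(\beta[k,a])=0.
\end{equation}
The first two terms, and the terms with $a=\beta^k$, lie in $\mathcal T_N(\beta)$.
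At $\beta=0$, Lemma \ref{LemStar}(ii) gives $\Gamma_k(0,a)=0$ for all $k$ and all $a\ne0$.
At $\beta=be_k$, equation \eqref{eqLocal} now reduces to
\[
\sum_{a\ne b}\Gamma_k(b,a)\pi_{ae_k}v(ae_k)\in\mathcal T_N(be_k).
\]
By the last assertion of Lemma \ref{LemStar}, $\Gamma_k(b,a)=0$ for $a\ne b$.
Thus $\Gamma_k$ is diagonal with zero column sums, and so it vanishes.
Summing the entries of \eqref{eqLocal} gives $\dot\pi_\beta=0$, and its marginals then give $\dot p_j(\beta)=0$ for $j\in N$.

The derivative is therefore injective.
By Taylor's formula there is $\kappa>0$ such that
\begin{equation}\label{eqLip}
\|P(\theta')-P(\theta)\|\ge\kappa\|\theta'-\theta\|
\end{equation}
for all $\theta'\in\Theta_Q$ near $\theta$.
In particular, $\theta$ is locally identifiable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}(iii)]
Fix a regular $p$.
Suppose that $\pi$ is positive and that some $\theta'\in\Theta_Q$, not a relabeling of $(p,\pi)$, has the same distribution.
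We show that $\pi$ lies in one of finitely many thin sets determined by $p$.
The plan is to select one row of each matrix $G_k$ of Lemma \ref{LemG}, and to show that \eqref{eqSlice} imposes more linear conditions on $\pi$ than there are unknowns.

\medskip\noindent\emph{Step 1: choice of rows.}
Let $W$ be the set of $k$ such that some row of $G_k$ is nonzero both in column $0$ and in another column.
For $k\notin W$, some row of $G_k$ is a nonzero multiple of $\delta_0^\top$, because column $0$ is nonzero.

We claim that $|W|\ge2$.
Suppose that $W\subseteq\{k\}$.
In \eqref{eqG}, choose such a row $\beta^l$ for every $l\ne k$, and take the marginal of two items in $C_k$.
The left side is a matrix of rank at most one.
By regularity, the rank of the right side is the number of nonzero entries in row $\beta^k$ of $G_k$.
So $G_k$ is a permutation matrix and $W$ is empty.
The argument then applies to every $k$, making $\theta'$ a relabeling.
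This proves the claim.

Choose $\beta$ so that row $\beta^k$ of $G_k$ is as in the definition of $W$ for $k\in W$, and is a nonzero multiple of $\delta_0^\top$ otherwise.
Put
\[
f_k(a)=\frac{G_k(\beta^k,a)}{G_k(\beta^k,0)},\qquad
L_k=\{a\ne0:f_k(a)\ne0\},\qquad z_j=x'_j(\beta).
\]
Then $L_k$ is nonempty exactly when $k\in W$.
There are finitely many possibilities for $(L_1,\dots,L_K)$, so we may fix one.
Define
\[
X=\prod_k(\{0\}\cup L_k),\qquad
X_1=\{0\}\cup\{ae_k:k\in W,\ a\in L_k\},\qquad m=\sum_k|L_k|,
\]
so that $|X_1|=m+1$.
For $\alpha\in X$ put $y_\alpha=\pi_\alpha\prod_kf_k(\alpha^k)$.

Call $j\in N$ a \emph{splitting item} if $\emptyset\ne S_j\cap W\ne W$.
By A3, for any two attributes in $W$ some splitting item requires exactly one of them.
Hence splitting items exist, and the set $W_0$ of attributes in $W$ required by all splitting items has at most one element.

A splitting item $j$ divides $X$ into \emph{slices}, the sets on which $\alpha_{-j}$ is constant.
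Let $X^j$ be the slice containing $0$.
Let $R_j\subseteq\RR^X$ be the span of the functions
\begin{equation}\label{eqR}
\alpha\mapsto 1_F(\alpha)\,\{x_j(\alpha)-z_j\}\,\ell(v_{-j}(\alpha)),
\end{equation}
where $F$ is a slice and $\ell$ is a linear functional.
Equation \eqref{eqSlice} says that $y$ is orthogonal to $R_j$.
As a linear system in $\pi$, these equations have rank $\dim R_j$, since the factors $f_k(\alpha^k)$ only rescale the columns.
After a nonzero factor is removed from each equation, their coefficients involve only $z_j$ and the $m_j=\sum_{k\in S_j}|L_k|$ nonzero numbers $f_k(a)$ with $k\in S_j$ and $a\in L_k$.

The sets $C_k\setminus\{j\}$, $k\in S_j$, are nonempty by A2 and distinct by A3.
Lemma \ref{LemStar}(i) therefore gives
\begin{equation}\label{eqInd}
\text{the $m_j+1$ arrays $v_{-j}(\alpha)$, $\alpha\in X^j\cap X_1$, are linearly independent.}
\end{equation}

\medskip\noindent\emph{Step 2: reduction to finitely many values of $z_j$.}
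Let $j$ be a splitting item.
There is a slice other than $X^j$, because $W\not\subseteq S_j$.
The function $x_j$ is nonconstant on it, because $S_j\cap W\ne\emptyset$.
That slice contributes at least one dimension to $R_j$, whatever the value of $z_j$.

If $z_j$ is not in the finite set $x_j(\mA)$, then $X^j$ contributes at least $m_j+1$ further dimensions by \eqref{eqInd}.
The system then has rank at least $m_j+2$ and depends on $m_j+1$ unknowns.
If $z_j=x_j(0)$, then $x_j-z_j$ is nonzero at the other $m_j$ points of $X^j\cap X_1$.
The system then has rank at least $m_j+1$ and depends on $m_j$ unknowns.
In both cases Lemma \ref{LemDim} places $\pi$ in a thin set.

We may therefore assume that $z_j\in x_j(\mA)\setminus\{x_j(0)\}$ for every splitting item.
There are finitely many such choices, and we fix one.

\medskip\noindent\emph{Step 3: the combined system.}
Let $R$ be the sum of the $R_j$ over all splitting items.
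The condition $y\perp R$ is a linear system in $\pi$ of rank $\dim R$, depending on the $m$ unknowns $f_k(a)$.
By Lemma \ref{LemDim}, it remains to prove that $\dim R\ge m+1$.

Consider the restriction map $R\to\RR^{X_1}$.
Let $j$ be a splitting item, and let $\eta\in X^j\cap X_1$ satisfy $x_j(\eta)\ne z_j$.
By \eqref{eqInd}, some $r_{j,\eta}\in R_j$ is supported on $X^j$ and restricts to $\delta_\eta$.
This applies to $\eta=0$.
If $W_0=\{k\}$, it also applies to all but at most one of the points $ae_k$, $a\in L_k$, because $x_j$ takes distinct values at these points.

Now let $l\in W\setminus W_0$ and $b\in L_l$, and choose a splitting item $j$ with $l\notin S_j$.
The slice containing $be_l$ meets $X_1$ only at that point, and $x_j(be_l)=x_j(0)\ne z_j$.
So $\delta_{be_l}$ is the restriction of a function of the form \eqref{eqR}.
Altogether, the restriction map has rank at least $|X_1|-1=m$.

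Finally, the restriction map is not injective.
If it were, the functions $r_{j,0}$ would be one and the same function $r$ for all splitting items $j$.
This function would be supported on $\bigcap_jX^j$.
A profile in that intersection is zero outside $W_0$, and so belongs to $X_1$ because $|W_0|\le1$.
Thus $r=\delta_0$ on all of $X$, and $y\perp r$ gives $\pi_0=y_0=0$, a contradiction.
Hence $\dim R\ge m+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmStrict}]
Let $\theta$ be regular and $P(\theta')=P(\theta)$.
This time let $W$ be the set of $k$ for which $G_k$ is not a permutation matrix, and suppose that $W$ is nonempty.
Take $j$ from condition B and put $S=S_j\cap W$.
Applying B to $S$, then to $S$ with one attribute removed, and so on, we obtain an ordering $l_1,\dots,l_s$ of $S$ and items $i_1,\dots,i_s\in N\setminus\{j\}$ with
\[
S_{i_t}\cap\{l_t,\dots,l_s\}=\{l_t\}.
\]
These items are distinct.
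Write $k=l_s$.

In \eqref{eqSlice} take $\gamma=0$.
For $l\in S_j\setminus S$, choose the row $\beta^l$ of $G_l$ equal to $\delta_0^\top$.
For $l\in S\setminus\{k\}$, choose a row with $G_l(\beta^l,0)\ne0$.
Leave $\beta^k$ arbitrary.
Only profiles that are zero outside $S$ contribute to the sum.

Fix a level $a$ of attribute $k$, and apply the following functionals to the factors of $v_{-j}$.
On item $i_t$ with $t<s$, use one that equals $1$ at $p_{i_t}(0)$ and $0$ at $p_{i_t}(be_{l_t})$ for $b\ne0$.
On item $i_s$, use one that equals $1$ at $p_{i_s}(ae_k)$ and $0$ at $p_{i_s}(be_k)$ for $b\ne a$.
On the other items use $\one$.

If the first nonzero entry of $\alpha$ in the order $l_1,\dots,l_s$ is at $l_t$ with $t<s$, then $p_{i_t}(\alpha)=p_{i_t}(\alpha^{l_t}e_{l_t})$, and the term of $\alpha$ is annihilated.
Of the remaining profiles $be_k$, only $ae_k$ survives.
Cancelling nonzero factors leaves
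\[
G_k(\beta^k,a)\,\{x_j(ae_k)-x'_j(\beta)\}=0\qquad\text{for every }a.
\]
The numbers $x_j(ae_k)$ are distinct, so row $\beta^k$ of $G_k$ has at most one nonzero entry.
Since $\beta^k$ was arbitrary, $G_k$ is a permutation matrix, contrary to $k\in W$.
Thus $W$ is empty, and $\theta'$ is a relabeling of $\theta$ by Lemma \ref{LemG}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorIff}]
Assume A1--A3, and let $W$ be nonempty.
In case (b), take any $j\in N$ that meets $W$.
Given $k\in S\subseteq S_j\cap W$, condition A2 provides another item $i\in C_k$, and $S_i\cap S=\{k\}$.
In case (c), take $j\in N$ with $S_j=\{k\}$ for some $k\in W$, and use A2 in the same way.

In case (a), suppose that B fails for $W$.
Then every $j\in N$ that meets $W$ has a nonempty set $S\subseteq S_j\cap W$ which no other item in $N$ meets in exactly one attribute.
Condition A2 excludes $|S|=1$, and A3 excludes $|S|=2$.
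So the sets $S_j$, $j\in N$, that meet $W$ are triples contained in $W$, and no two of them share exactly one attribute.

Take one such triple $\{a,b,c\}$.
By A3, a second triple contains exactly one of $a$ and $b$, say $a$.
It must be $\{a,c,d\}$ for a new attribute $d$.
A third triple contains exactly one of $a$ and $c$, and so it must contain $b$ and $d$.
These three triples lie in $F=\{a,b,c,d\}$ and omit three different elements of $F$.
A triple meeting $F$ in one or two attributes would share exactly one attribute with one of them.
Hence every item in $N$ requires none or exactly three of the attributes in $F$, which (a) excludes.

If $K\le3$, then (a) holds trivially.
If no item requires more than two attributes, then (a) holds by A2.
Theorem \ref{ThmStrict} gives sufficiency in the first assertion.
Necessity follows from Theorem \ref{ThmMain}(i), since a parameter has finitely many relabelings.
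\end{proof}

\begin{proof}[Proof of Corollary \ref{CorLength}]
Conditions A2 and A3 ask for $K$ distinct subsets of $N$, each with at least two elements.
There are $2^{J-K}-(J-K)-1$ such subsets, which gives the first assertion.
For the second, take the $C_k$ to be distinct two-element subsets and apply Corollary \ref{CorIff}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPI}]
Let $\Delta(\theta')$ be the distance from $\theta'$ to the nearest relabeling of $\theta$.
Inequality \eqref{eqLip} holds near each relabeling.
Outside these neighborhoods, $\|P(\theta')-P(\theta)\|$ is bounded away from zero, by compactness and identifiability.
Thus $\|P(\theta')-P(\theta)\|\ge\kappa'\Delta(\theta')$ on $\Theta_Q$ for some $\kappa'>0$.
If $\hat P$ is the empirical distribution, then
\[
\kappa'\Delta(\hat\theta)\le\|P(\hat\theta)-P(\theta)\|\le2\|\hat P-P(\theta)\|=O_p(n^{-1/2}).
\]
The last assertion follows because $n^{-1/4}$ tends to zero more slowly than $n^{-1/2}$.
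\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLCM}]
By C1, C2 and induction on $k$, the arrays $\bigotimes_{l\le k}p_{a_l}(\alpha)$, indexed by $(\alpha^1,\dots,\alpha^k)$, are linearly independent.
The same holds for the items $b_l$.

For sufficiency we prove the following by induction on the size of a nonempty set $A\subseteq\mA$.
If $\sum_{\alpha\in A}\pi_\alpha\bigotimes_jp_j(\alpha)$ is written as a nonnegative combination of at most $|A|$ product distributions, then the two sums have the same terms.
The case $|A|=1$ is immediate.

Let $|A|\ge2$, and let $k$ be the least index such that $(\alpha^1,\dots,\alpha^k)$ determines $\alpha$ within $A$.
Put $I_1=\{a_1,\dots,a_k\}$ and $I_2=\{b_1,\dots,b_k\}$.
Two members of $A$ agree in their first $k-1$ entries.
Within $I_1\cup I_2$ only $a_k$ and $b_k$ separate them, so some item $j\notin I_1\cup I_2$ separates them too.
Choose a category of item $j$ in which their probabilities differ.

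Let $D$ be the diagonal matrix of the probabilities of that category over $\alpha\in A$, and let $\Pi=\operatorname{diag}(\pi_\alpha:\alpha\in A)$.
Let $T_1$, $T_2$ and $T$ have as columns the conditional distributions, given $\alpha\in A$, of the items in $I_1$, in $I_2$ and outside $I_1$, respectively.
Both $T_1$ and $T_2$ have full column rank.
Use primes for the competing sum.

The matrix $T_1\Pi T_2^\top=T_1'\Pi'T_2'^\top$ has rank $|A|$.
So the competing sum has exactly $|A|$ terms, $T_1'$ has full column rank, and $T_1=T_1'H$ for an invertible $H$.
Equality of the full arrays gives $H\Pi T^\top=\Pi'T'^\top$.
Taking marginals,
\[
H\Pi T_2^\top=\Pi'T_2'^\top,\qquad HD\Pi T_2^\top=D'\Pi'T_2'^\top,
\]
and therefore $HD=D'H$.

Fix a diagonal value of $D$, and let $E$ and $E'$ be the coordinate projections onto the positions where $D$ and $D'$ take that value.
Then $HE=E'H$.
Thus $E$ and $E'$ have the same rank, which lies strictly between $0$ and $|A|$, and
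\[
T_1E\Pi T^\top=T_1'E'H\Pi T^\top=T_1'E'\Pi'T'^\top.
\]
The same identity holds for $I-E$ and $I-E'$.
Both sums have now been divided into two smaller sums with matching values and numbers of terms, and the induction hypothesis applies.

For the converse, suppose that $\alpha$ and $\alpha'$ are separated by at most two items.
Choose two items outside which their response vectors agree, and denote their vectors on these items by $u,w$ and $u',w'$.
Then
\[
\pi_\alpha u\otimes w+\pi_{\alpha'}u'\otimes w'
=(\pi_\alpha u+\varepsilon\pi_{\alpha'}u')\otimes w+\pi_{\alpha'}u'\otimes(w'-\varepsilon w).
\]
For small $\varepsilon>0$ all factors on the right are positive.
Normalizing them gives a latent class model with the same distribution, in which the first class has probability $\pi_\alpha+\varepsilon\pi_{\alpha'}$.
These are infinitely many different models, so they cannot all be permutations of $\theta$.
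\end{proof}

\end{document}
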